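\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Mod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\FD}{\mathcal{F}(\Delta)}
\newcommand{\FN}{\mathcal{F}(\nabla)}

\begin{document}

\title{Regular exact Borel subalgebras by one-point extensions}
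\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conde determined all quasihereditary algebras that contain a regular exact Borel subalgebra. Her proof rests on the existence theorem of Koenig, K\"ulshammer and Ovsienko, which was obtained with $A_\infty$-algebras, and on a dictionary between exact Borel subalgebras and bocses. We prove her classification, existence included, using only long exact sequences, Morita theory and the basic properties of standard modules. The subalgebra is built one simple module at a time, by a one-point extension at a module of minimal dimension. The multiplicities are then read off from the Euler form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Verma modules of a complex semisimple Lie algebra are induced from simple modules over a Borel subalgebra, and this induction is exact. Koenig \cite{Koe} carried the picture over to a quasihereditary algebra $(A,\Phi,\unlhd)$. An \emph{exact Borel subalgebra} is a directed subalgebra $B$ for which $A\otimes_B-$ is exact and turns the simple $B$-modules $S_i$ into the standard modules $\Delta_i$. It is \emph{regular} if induction also identifies $\Ext^r_B(S_i,S_j)$ with $\Ext^r_A(\Delta_i,\Delta_j)$ for all $r\geq1$.

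Such a subalgebra need not exist. Koenig, K\"ulshammer and Ovsienko \cite{KKO} proved that the class $[A]$ of quasihereditary algebras equivalent to $A$ always has a member with an exact Borel subalgebra, and it can be taken regular \cite{BKK}. The proof starts from an $A_\infty$-structure on the $\Ext$-algebra of the standard modules, converts it into a bocs, and passes to the right algebra of that bocs. The generalisation in \cite{BPS} follows the same scheme, and the uniqueness theorems in \cite{KM,RR} also use $A_\infty$-algebras.

Conde \cite{Con} found all the members of $[A]$ that have a regular exact Borel subalgebra. She takes existence from \cite{KKO}, uses \cite{BKK,Con2} to realise any regular exact Borel subalgebra through a bocs, and computes with the kernel of its counit. The purpose of this paper is to prove her results without any of these inputs.

Let $L_i$, $P_i$ and $\nabla_i$ be the simple, indecomposable projective and costandard $A$-modules. Define a matrix $U=(u_{ik})_{i,k\in\Phi}$ by
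\begin{equation}\label{eq:U}
u_{ik}=[\Delta_i:L_k]-\sum_{j\lhd i}\dim\Hom_A(\Delta_j,\Delta_i)\,[\nabla_j:L_k].
\end{equation}
Then $u_{ii}=1$, and $u_{ik}=0$ unless $k\unlhd i$. So $V=(v_{ij})=U^{-1}$ is an integer matrix with the same two properties. In terms of the rows $v_i$ of $V$ and the standard basis vectors $\epsilon_i$, the equation $UV=1$ reads
\[
v_i=\epsilon_i+\sum_{k\unlhd j\lhd i}[\nabla_j:L_k]\dim\Hom_A(\Delta_j,\Delta_i)\,v_k-\sum_{j\lhd i}[\Delta_i:L_j]\,v_j .
\]
This is the recursion by which Conde defines her matrix, so $V$ is that matrix. Put $l_i=\sum_jv_{ij}$. For a vector $m=(m_i)_{i\in\Phi}$ of positive integers, put
\[
A_m=\End_A\Big(\bigoplus_{i\in\Phi}P_i^{m_i}\Big)\op .
\]
The main theorem of \cite{Con} is the following.

\begin{mainthm}\label{thm:A}
Let $(A,\Phi,\unlhd)$ be a quasihereditary algebra.
\begin{enumerate}
\item For every vector $(k_i)_{i\in\Phi}$ of positive integers, some $(R,\Phi,\unlhd)\in[A]$ has a regular exact Borel subalgebra with $\dim S_i=k_i$ for all $i$.
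\item Suppose that $(R,\Omega,\preceq)\in[A]$ has a regular exact Borel subalgebra, and relabel its simple modules by $\Phi$ along an equivalence with $A$. Then $R\cong A_m$ with $m_i=\sum_jv_{ij}\dim S_j$, by an isomorphism that matches the standard modules.
\item The $l_i$ are positive, and depend only on the numbers $[\Delta_i:L_j]$, $[\nabla_i:L_j]$ and $\dim\Hom_A(\Delta_i,\Delta_j)$. The algebra $(A_l,\Phi,\unlhd)$ is quasihereditary, lies in $[A]$, and up to isomorphism depends only on $[A]$.
\item Up to isomorphism, $A_l$ is the only member of $[A]$ with a basic regular exact Borel subalgebra.
\end{enumerate}
\end{mainthm}

(The preprint of \cite{Con} has the index $i$ in place of $j$ in the factor $\dim S_j$ of (2), a misprint.) We also prove the three companion theorems of \cite{Con}. The first is a test for a single algebra.

\begin{mainthm}\label{thm:B}
Let $(A,\Phi,\unlhd)$ be a quasihereditary algebra, and let $x$ be the solution of $Vx=(\dim L_i)_{i\in\Phi}$, that is,
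\[
x_i=\dim\Delta_i-\sum_{j\lhd i}\dim\Hom_A(\Delta_j,\Delta_i)\dim\nabla_j .
\]
\begin{enumerate}
\item $A$ has a regular exact Borel subalgebra if and only if every $x_i$ is positive.
\item Any such subalgebra satisfies $\dim S_i=x_i$ and $[\Res L_i:S_j]=v_{ij}$, where $\Res$ is restriction.
\item Hence the $\dim S_i$ are determined by the $\dim L_i$ and the numbers in Theorem~\ref{thm:A}(3).
\item $A$ has a basic regular exact Borel subalgebra if and only if $\dim L_i=l_i$ for all $i$.
\end{enumerate}
\end{mainthm}

The second describes the subalgebra numerically.

\begin{mainthm}\label{thm:C}
Let $B$ be a regular exact Borel subalgebra of a member of $[A]$, and let $D^\nabla=([\nabla_i:L_j])_{i,j}$. The Cartan matrix $([P^B_i:S_j])_{i,j}$ of $B$ is $(D^\nabla V)^T$. In particular it depends only on the numbers in Theorem~\ref{thm:A}(3).
\end{mainthm}

The third treats basic algebras. Here $\pi_i\colon\Delta_i\to L_i$ is the canonical surjection, and $\FD$ and $\FN$ are the categories of modules filtered by standard and by costandard modules.

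\begin{mainthm}\label{thm:D}
For a quasihereditary algebra $(A,\Phi,\unlhd)$ the following are equivalent:
\begin{enumerate}
\item every member of $[A]$ has a regular exact Borel subalgebra;
\item $l_i=1$ for all $i$;
\item $V$ is the identity matrix;
\item for all $i$, every map $X\to L_i$ with $X\in\FD$ factors through $\pi_i$;
\item $\Rad\Delta_i\in\FN$ for all $i$;
\item $\Ext^1_A(X,\pi_i)$ is bijective for all $i$ and all $X\in\FD$;
\item $\Ext^1_A(\Delta_j,\pi_i)$ is bijective whenever $j\lhd i$.
\end{enumerate}
If $A$ is basic, these conditions hold if and only if $A$ has a regular exact Borel subalgebra, and if and only if it has a basic one.
\end{mainthm}

The substantial point is existence, Theorem~\ref{thm:A}(1). We construct the induction functor before the subalgebra. Suppose that an exact functor $F\colon\Mod B\to\Mod A$ already accounts for $\Delta_{i+1},\dots,\Delta_n$. Among the extensions
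\[
0\longrightarrow FM\longrightarrow E\longrightarrow\Delta_i\longrightarrow0
\]
that generate the functor $\Ext^1_A(\Delta_i,F-)$, choose one with $\dim M$ least. Minimality forces $E$ to be projective, and the one-point extension of $B$ by $M$ then accounts for $\Delta_i$ too. The numerical statements come from a single comparison of Euler characteristics.

This construction and the Euler form argument are, as far as we know, new. The theorems are due to the authors named above, and several of the tools have well-known antecedents. Dlab and Ringel \cite{DR} build projective modules from standard modules by universal extensions, and iterated universal extensions produce noncommutative deformations in \cite{Kaw}. Our use of minimality is modelled on Wakamatsu's lemma \cite[Lemma 1.3]{AR}. One-point extensions are classical \cite{Rin}. Other borrowed steps are credited where they occur. We neither use nor reprove the statements about bocses in \cite{KKO,Con}, or the uniqueness of the subalgebra itself \cite{KM,RR}.

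Section~\ref{sec:prelim} fixes the background. Section~\ref{sec:exist} proves existence, Section~\ref{sec:class} completes the proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}, and Section~\ref{sec:basic} proves Theorem~\ref{thm:D}.

\subsection{Notation and conventions}
We work over an algebraically closed field $K$. Algebras and modules are finite-dimensional, modules are left modules, and functors are $K$-linear. We write $\Mod A$ for the module category and $[X:L]$ for a composition multiplicity. A superscript indicates the algebra when necessary.

Yoneda products are written like compositions: $\eta\in\Ext^r(Y,X)$ and $\xi\in\Ext^s(Z,Y)$ give $\eta\xi\in\Ext^{r+s}(Z,X)$, with $\Ext^0=\Hom$. Exact functors preserve these products. The connecting maps of a short exact sequence are, up to sign, the products with its class. We use the Eilenberg--Watts theorem \cite{Wat}: a right exact functor $F\colon\Mod B\to\Mod A$ is isomorphic to $FB\otimes_B-$.

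\section{Preliminaries}\label{sec:prelim}

\subsection{Quasihereditary algebras}
Let a poset $(\Phi,\unlhd)$ index the simple $A$-modules $L_i$. Among the quotients of $P_i$ having only composition factors $L_j$ with $j\unlhd i$, the largest is $\Delta_i$. The submodule $\nabla_i$ of the injective hull of $L_i$ is defined dually. The algebra is \emph{quasihereditary} if, for each $i$, we have $[\Delta_i:L_i]=1$ and the kernel of $P_i\to\Delta_i$ is filtered by modules $\Delta_j$ with $j\rhd i$. We need the following standard facts, for which see \cite{DR}.

\begin{enumerate}
\item[(Q1)] $A$ has finite global dimension, $[\nabla_i:L_i]=1$ and $\End_A(\Delta_i)=K$. If $\Ext^r_A(\Delta_i,\Delta_j)\ne0$ for some $r\geq1$, or for $r=0$ and $i\neq j$, then $i\lhd j$.
\item[(Q2)] $\dim\Ext^r_A(\Delta_i,\nabla_j)=\delta_{r0}\delta_{ij}$, and the multiplicity $(P_k:\Delta_j)$ of $\Delta_j$ in a $\Delta$-filtration of $P_k$ equals $[\nabla_j:L_k]$.
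\item[(Q3)] $Y\in\FN$ if and only if $\Ext^1_A(\Delta_j,Y)=0$ for all $j$.
\item[(Q4)] If $X\in\FD$ and $\Ext^1_A(X,\Delta_j)=0$ for all $j$, then $X$ is projective.
\end{enumerate}

Two quasihereditary algebras are \emph{equivalent} if their categories $\FD$ are equivalent as exact categories. By \cite[Theorem 2]{DR}, this amounts to a Morita equivalence that matches the standard modules, which is the form we use. Such an equivalence matches the costandard modules too, since (Q2) and (Q3) characterise them in terms of the standard ones. Set
\[
h_{ij}=\dim\Hom_A(\Delta_j,\Rad\Delta_i)=\dim\Hom_A(\Delta_j,\Delta_i)-\delta_{ij}.
\]
By (Q1), we can rewrite \eqref{eq:U} without reference to the order:
\begin{equation}\label{eq:U2}
u_{ik}=[\Delta_i:L_k]-\sum_{j\in\Phi}h_{ij}[\nabla_j:L_k].
\end{equation}
Hence $U$, $V$ and $l$ are invariants of $[A]$.

Morita theory lists the members of $[A]$. If $T=\bigoplus_iP_i^{m_i}$ with all $m_i>0$, the equivalence $\Hom_A(T,-)$ makes $(A_m,\Phi,\unlhd)$ a member of $[A]$. Conversely, an equivalence $\Mod R\to\Mod A$ with $\Delta_i^R\mapsto\Delta_i$ sends $R$ to $\bigoplus_iP_i^{m_i}$ with $m_i=\dim L_i^R$. It therefore induces an isomorphism
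\begin{equation}\label{eq:morita}
R\cong A_m,\qquad m_i=\dim L_i^R,
\end{equation}
that matches the standard modules.

\subsection{Regular exact Borel subalgebras}

\begin{defi}[\cite{Koe,BKK}, in the form used in \cite{Con}]\label{def:borel}
Let $B$ be a subalgebra of a quasihereditary algebra $(A,\Phi,\unlhd)$, with simple modules $S_i$ indexed by $\Phi$. It is a \emph{regular exact Borel subalgebra} if:
\begin{enumerate}
\item $A\otimes_B-$ is exact and $A\otimes_BS_i\cong\Delta_i$ for all $i$;
\item the induced maps $\Ext^r_B(S_i,S_j)\to\Ext^r_A(\Delta_i,\Delta_j)$ are bijective for all $r\geq1$ and all $i,j$;
\item $(B,\Phi,\unlhd)$ is quasihereditary with standard modules $S_i$.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:directed}
Condition (3) follows from (1) and (2), as noted in \cite{Kul}. Indeed, by (2) and (Q1), $\Ext^1_B(S_i,S_j)\neq0$ implies $i\lhd j$. So the composition factors of $\Rad P_i^B$ are all of the form $S_j$ with $j\rhd i$, which gives (3). In particular, an isomorphism of algebras that matches the standard modules preserves regular exact Borel subalgebras.
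\end{rem}

\section{How to build a regular exact Borel subalgebra}\label{sec:exist}

Fix a quasihereditary algebra $(A,\Phi,\unlhd)$. Number $\Phi=\{1,\dots,n\}$ so that $i\lhd j$ implies $i<j$. By (Q1),
\begin{equation}\label{eq:order}
\Ext^r_A(\Delta_j,\Delta_k)=0\qquad\text{for }r\geq1\text{ and }j\geq k.
\end{equation}

\subsection{Models}

\begin{defi}
A \emph{model} for $\Delta_i,\dots,\Delta_n$ consists of an algebra $B$, whose simple modules are $S_i,\dots,S_n$, and an exact functor $F\colon\Mod B\to\Mod A$. We require that $FS_j\cong\Delta_j$ and that
\[
F\colon\Ext^r_B(S_j,S_k)\longrightarrow\Ext^r_A(FS_j,FS_k)
\]
is bijective for all $r\geq1$ and $j,k\geq i$.
\end{defi}

We identify $FS_j$ with $\Delta_j$. By exactness, every $FX$ is filtered by $\Delta_i,\dots,\Delta_n$. The first lemma is the familiar fact that regular implies homological (see \cite[Remark 3.5]{BKK}).

\begin{lem}\label{lem:five}
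Let $(B,F)$ be a model. For all $B$-modules $X$ and $Y$, the map $\Ext^r_B(X,Y)\to\Ext^r_A(FX,FY)$ is surjective for $r=1$ and bijective for $r\geq2$.
\end{lem}

\begin{proof}
Use induction on the lengths of $X$ and $Y$, the simple case being part of the definition. A short exact sequence in either variable gives a map of long exact sequences. By the five lemma, surjectivity in degree $r$ for the middle module follows from surjectivity in degree $r$ and injectivity in degree $r+1$ for the outer modules. Injectivity in degree $r$ follows from injectivity in degree $r$ and surjectivity in degree $r-1$.
\end{proof}

The second lemma is the heart of the construction. Given a $B$-module $M$ and a class $\xi\in\Ext^1_A(Z,FM)$, define
\[
\theta^r_X\colon\Ext^r_B(M,X)\longrightarrow\Ext^{r+1}_A(Z,FX),\qquad\eta\longmapsto F(\eta)\,\xi\qquad(r\geq0).
\]

\begin{lem}\label{lem:min}
Let $F\colon\Mod B\to\Mod A$ be an exact functor and $Z$ an $A$-module. There is a pair $(M,\xi)$ such that:
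\begin{enumerate}
\item $\theta^0_X$ is surjective for every $X$;
\item $\theta^0_S$ is injective for every simple $S$;
\item $\theta^1_X$ is injective for every $X$.
\end{enumerate}
\end{lem}

\begin{proof}
First we find a pair satisfying (1). Write $F\cong T\otimes_B-$. By exactness $T$ is projective as a right $B$-module. So $F\cong\Hom_B(T^*,-)$ with $T^*=\Hom_{B\op}(T,B)$, and $T^*\otimes_A-$ is left adjoint to $F$. If $\Omega Z$ is the kernel of a projective cover of $Z$, we get surjections
\[
\Hom_B(T^*\otimes_A\Omega Z,X)\cong\Hom_A(\Omega Z,FX)\twoheadrightarrow\Ext^1_A(Z,FX),
\]
natural in $X$. By Yoneda's lemma they have the form $f\mapsto F(f)\xi$ for a fixed class $\xi$.

Now choose a pair $(M,\xi)$ satisfying (1) with $\dim M$ minimal. Then $\xi$ does not come from a proper submodule of $M$. For if $\xi=F(\iota)\xi'$ with $\iota\colon M'\hookrightarrow M$, then $(M',\xi')$ also satisfies (1), so $M'=M$.

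(2) Suppose that $f\colon M\to S$ is nonzero and $F(f)\xi=0$. The sequence
\[
\Ext^1_A(Z,F(\Ker f))\longrightarrow\Ext^1_A(Z,FM)\longrightarrow\Ext^1_A(Z,FS)
\]
is exact, so $\xi$ comes from the proper submodule $\Ker f$. This is impossible.

(3) Suppose that $\eta\colon0\to X\to Y\xrightarrow{p}M\to0$ satisfies $F(\eta)\xi=0$. The sequence
\[
\Ext^1_A(Z,FY)\longrightarrow\Ext^1_A(Z,FM)\longrightarrow\Ext^2_A(Z,FX)
\]
is exact, so $\xi=F(p)\zeta$ for some $\zeta\in\Ext^1_A(Z,FY)$. By (1), $\zeta=F(g)\xi$ for some $g\colon M\to Y$. Thus $\xi=F(pg)\xi$ comes from the image of $pg$, and this image must be $M$. Hence $pg$ is an automorphism and $\eta$ splits.
\end{proof}

\subsection{Adding one standard module}

\begin{prop}\label{prop:model}
There is a model for $\Delta_1,\dots,\Delta_n$.
\end{prop}

\begin{proof}
The module $\Delta_n$ is projective, so $B=K$ and $F=\Delta_n\otimes_K-$ form a model for it. Let $(B,F)$ be a model for $\Delta_{i+1},\dots,\Delta_n$. We extend it to $\Delta_i$. Apply Lemma~\ref{lem:min} with $Z=\Delta_i$, and represent the resulting class by
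\[
\xi\colon\quad0\longrightarrow FM\xrightarrow{\ u\ }E\longrightarrow\Delta_i\longrightarrow0.
\]

\emph{Step 1: $E$ is projective.} The module $E$ is filtered by $\Delta_i,\dots,\Delta_n$, so $\Ext^1_A(E,\Delta_k)=0$ for $k\leq i$ by \eqref{eq:order}. For $k>i$, let $\partial^r\colon\Ext^r_A(FM,\Delta_k)\to\Ext^{r+1}_A(\Delta_i,\Delta_k)$ be the product with $\xi$. Then
\begin{equation}\label{eq:theta}
\theta^r_{S_k}=\partial^r\circ F .
\end{equation}
The map $\partial^0$ is surjective because $\theta^0_{S_k}$ is. The map $\partial^1$ is injective, because $\theta^1_{S_k}$ is injective and $F$ is surjective on $\Ext^1$ by Lemma~\ref{lem:five}. In the long exact sequence of $\xi$, the term $\Ext^1_A(E,\Delta_k)$ lies between the cokernel of $\partial^0$ and the kernel of $\partial^1$, so it vanishes. By (Q4), $E$ is projective.

\emph{Step 2: $\theta^r_{S_k}$ is bijective for all $r\geq0$ and $k>i$.} For $r=0$ this is Lemma~\ref{lem:min}(1) and (2). For $r\geq1$, the map $\partial^r$ is bijective by Step~1. So \eqref{eq:theta} and Lemma~\ref{lem:five} show that $\theta^r_{S_k}$ is surjective for $r=1$ and bijective for $r\geq2$. Injectivity for $r=1$ is Lemma~\ref{lem:min}(3).

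\emph{Step 3: the new algebra and functor.} Form the one-point extension
\[
B^+=\begin{pmatrix}B&M\\0&K\end{pmatrix}.
\]
Its modules are the triples $(X,W,\varphi)$, where $X$ is a $B$-module, $W$ is a vector space and $\varphi\colon M\otimes_KW\to X$ is $B$-linear. Identify a $B$-module $X$ with $(X,0,0)$. This embedding is full, exact and preserves projectives, so it preserves all $\Ext$-groups. There is one new simple module, $S_i=(0,K,0)$. It is injective, and its projective cover $P=(M,K,\mathrm{id})$ fits into
\[
\sigma\colon\quad0\longrightarrow M\longrightarrow P\longrightarrow S_i\longrightarrow0 .
\]
Define $F^+\colon\Mod{B^+}\to\Mod A$ as a pushout, that is, by the natural exact sequence
\[
0\longrightarrow FM\otimes_KW\xrightarrow{(F\varphi,\,-u\otimes1)}FX\oplus(E\otimes_KW)\longrightarrow F^+(X,W,\varphi)\longrightarrow0 .
\]
The first map is injective because $u$ is. The first two terms are exact functors of $(X,W,\varphi)$, so $F^+$ is exact by the $3\times3$ lemma. By construction $F^+$ restricts to $F$ on $\Mod B$ and sends the sequence $\sigma$ to the sequence $\xi$. In particular $F^+S_i\cong\Delta_i$.

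\emph{Step 4: $(B^+,F^+)$ is a model.} We check that $\Ext^r_{B^+}(S_j,S_k)\to\Ext^r_A(\Delta_j,\Delta_k)$ is bijective for $r\geq1$ and $j,k\geq i$. If $j,k>i$, it is the map induced by $F$. If $k=i$, both sides vanish, by the injectivity of $S_i$ and by \eqref{eq:order}. Finally let $j=i<k$. As $P$ is projective and $\Hom_{B^+}(P,S_k)=0$, the map
\[
\Ext^{r-1}_B(M,S_k)\longrightarrow\Ext^r_{B^+}(S_i,S_k),\qquad\eta\longmapsto\eta\sigma,
\]
is bijective. We have $F^+(\eta\sigma)=F(\eta)\xi=\theta^{r-1}_{S_k}(\eta)$, so Step~2 finishes the proof.
\end{proof}

\subsection{From a model to a subalgebra}
The remaining step is Morita theory. Conde uses the same device to change the dimensions of the simple modules.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $(B,F)$ be a model for $\Delta_1,\dots,\Delta_n$. Replacing $B$ by a Morita equivalent algebra, we may assume that $\dim S_i=k_i$ for all $i$. The module $T=FB$ lies in $\FD$, and $\Ext^1_A(T,\Delta_j)$ is a quotient of $\Ext^1_B(B,S_j)=0$ by Lemma~\ref{lem:five}. So $T$ is projective by (Q4). It is a generator, since it maps onto each $FS_j=\Delta_j$. Hence $R=\End_A(T)\op$ belongs to $[A]$, with standard modules $\Hom_A(T,\Delta_j)$.

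The functor $F$ is exact and kills no simple module, so it is faithful. It therefore embeds $B=\End_B(B)\op$ in $R$. The exact functor $\Hom_A(T,F-)\colon\Mod B\to\Mod R$ sends $B$ to the $R$-$B$-bimodule $R$, so it is isomorphic to $R\otimes_B-$. Thus induction is $F$ followed by the equivalence $\Hom_A(T,-)$, and conditions (1) and (2) of Definition~\ref{def:borel} hold. Condition (3) follows by Remark~\ref{rem:directed}.
\end{proof}

\section{The algebras that contain a regular exact Borel subalgebra}\label{sec:class}

\subsection{Restriction and the Euler form}
Part (1) of the next proposition is due to Koenig \cite[Theorem A]{Koe}. Conde obtained part (2), through the identity \eqref{eq:key}, from the structure of regular bocses.

\begin{prop}\label{prop:euler}
Let $B$ be a regular exact Borel subalgebra of $(A,\Phi,\unlhd)$. Then:
\begin{enumerate}
\item $\Res\nabla_k$ is the injective hull of $S_k$;
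\item $[\Res L_i:S_j]=v_{ij}$, and hence $\dim L_i=\sum_jv_{ij}\dim S_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Induction is exact, preserves projectives and is left adjoint to restriction. Therefore
\begin{equation}\label{eq:shapiro}
\Ext^r_B(S_j,\Res Y)\cong\Ext^r_A(\Delta_j,Y)\qquad(r\geq0).
\end{equation}
Taking $Y=\nabla_k$ and using (Q2) gives (1).

Since $B$ has finite global dimension, the functions $\chi_j(X)=\sum_r(-1)^r\dim\Ext^r_B(S_j,X)$ define linear forms on its rational Grothendieck group, which has dimension $|\Phi|$. By (1), the classes $[\Res\nabla_j]$ form a basis dual to the $\chi_j$. By \eqref{eq:shapiro} and regularity, the terms with $r\geq1$ in $\chi_j(\Res\Delta_i)$ and $\chi_j(S_i)$ agree. So
\[
\chi_j(\Res\Delta_i)-\chi_j(S_i)=\dim\Hom_A(\Delta_j,\Delta_i)-\delta_{ij}=h_{ij},
\]
and consequently
\begin{equation}\label{eq:key}
[\Res\Delta_i]-[S_i]=\sum_jh_{ij}[\Res\nabla_j].
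\end{equation}
By \eqref{eq:U2}, this says that $[S_i]=\sum_ku_{ik}[\Res L_k]$. Inverting $U$ gives (2).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)--(4)]
(2) The algebras $R$ and $A$ have the same matrix $V$. So $\dim L_i^R=\sum_jv_{ij}\dim S_j$ by Proposition~\ref{prop:euler}, and \eqref{eq:morita} applies.

(3) By part (1), Proposition~\ref{prop:euler} applies to some member of $[A]$, so all $v_{ij}\geq0$. Thus $l_i\geq v_{ii}=1$, and $A_l\in[A]$. The claim about the $l_i$ is visible in \eqref{eq:U2}. An equivalence of quasihereditary algebras preserves $l$ and matches the $P_i$, so it induces an isomorphism between the corresponding algebras $A_l$.

(4) A subalgebra is basic exactly when $\dim S_i=1$ for all $i$. By (1), some member of $[A]$ has a basic regular exact Borel subalgebra. By (2), every such member is isomorphic to $A_l$.
\end{proof}

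\begin{proof}[Proof of Theorem~\ref{thm:B}]
The formula for $x_i$ is the equation $x=U(\dim L_i)_i$. Proposition~\ref{prop:euler} gives (2), (3) and the necessity in (1). Conversely, suppose that all $x_i$ are positive. By Theorem~\ref{thm:A}(1) and (2), the algebra $A_m$ with $m=Vx=(\dim L_i)_i$ has a regular exact Borel subalgebra. By \eqref{eq:morita} and Remark~\ref{rem:directed}, so does $A$. Part (4) is the case $x=(1,\dots,1)$ of (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $D^\nabla$ and $V$ are invariants of $[A]$, we may assume that $B\subseteq A$. Let $Q_j^B$ be the injective hull of $S_j$. Both $[P_i^B:S_j]$ and $[Q_j^B:S_i]$ equal $\dim\Hom_B(P_i^B,Q_j^B)$. By Proposition~\ref{prop:euler},
\[
[Q_j^B:S_i]=[\Res\nabla_j:S_i]=\sum_k[\nabla_j:L_k]\,v_{ki}=(D^\nabla V)_{ji}.\qedhere
\]
\end{proof}

\begin{rem}
In \cite{Con} the sum in Theorem~\ref{thm:A}(2) is also written with the immediate predecessors $j$ of $i$ left out. Her argument for this is short. The top of the kernel of $P_j\to\Delta_j$ involves only $L_k$ with $k\rhd j$, and no such $L_k$ occurs in $\Rad\Delta_i$. Hence $h_{ij}=\dim\Hom_A(P_j,\Rad\Delta_i)=[\Delta_i:L_j]$. This gives $u_{ij}=0$, and then $v_{ij}=-u_{ij}=0$.
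\end{rem}

\begin{ex}
We run the construction on an example from \cite{Con}. Let $A$ be the path algebra of $1\to2\leftarrow3\to4$, with the natural order. Then $\Delta_3=P_3/L_4$, and the other standard modules are simple. Adding $\Delta_3$ uses $M=S_4$ and $E=P_3$. Adding $\Delta_2$ uses $M=0$ and $E=P_2$. At this stage
\[
\Ext^1_A(\Delta_1,FX)\cong\Hom_A(P_2,FX)
\]
is exact in $X$ and has dimension $[X:S_2]+[X:S_3]$. So the last step uses $M=P_2^B\oplus P_3^B$, and $E\cong P_1\oplus P_3$. The result is the path algebra of $2\leftarrow1\to3\to4$, embedded in $A_{(1,1,2,1)}$.

On the numerical side, the only nonzero $h_{ij}$ is $h_{32}=1$, and $\nabla_2$ has composition factors $L_1$ and $L_2$. Thus $U$ differs from the identity only in $u_{31}=-1$, and $l=(1,1,2,1)$ as expected.
\end{ex}

\section{The case of basic algebras}\label{sec:basic}

One more fact is needed, a well-known test for costandard filtrations.

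\begin{lem}\label{lem:count}
An $A$-module $Y$ lies in $\FN$ if and only if, for all $k$,
\[
[Y:L_k]=\sum_j\dim\Hom_A(\Delta_j,Y)\,[\nabla_j:L_k].
\]
\end{lem}

\begin{proof}
If $Y\in\FN$, then by (Q2) the number $\dim\Hom_A(\Delta_j,Y)$ is the multiplicity of $\nabla_j$ in $Y$, and the equalities hold. For any $Y$, apply $\Hom_A(-,Y)$ to $0\to\Omega\Delta_k\to P_k\to\Delta_k\to0$, and use left exactness along a $\Delta$-filtration of $\Omega\Delta_k$. This gives
\begin{align*}
[Y:L_k]+\dim\Ext^1_A(\Delta_k,Y)&=\dim\Hom_A(\Delta_k,Y)+\dim\Hom_A(\Omega\Delta_k,Y)\\
&\leq\sum_j(P_k:\Delta_j)\dim\Hom_A(\Delta_j,Y).
\end{align*}
By (Q2), the equalities in the statement force $\Ext^1_A(\Delta_k,Y)=0$ for all $k$. Then $Y\in\FN$ by (Q3).
\end{proof}

The comparison of conditions (4) to (7) below essentially follows \cite{Con}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Conditions (2) and (3) are equivalent because $v_{ij}\geq0$ and $v_{ii}=1$. They imply (1), by Theorem~\ref{thm:B}(1). If a basic member of $[A]$ has a regular exact Borel subalgebra, then
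\[
1=\sum_jv_{ij}\dim S_j\geq l_i\geq1
\]
for all $i$, so (2) holds. This shows that (1) implies (2). Together with Theorem~\ref{thm:B}(4), it also proves the last sentence of the theorem.

By \eqref{eq:U2}, we have $u_{ik}-\delta_{ik}=[\Rad\Delta_i:L_k]-\sum_jh_{ij}[\nabla_j:L_k]$. So (3) and (5) are equivalent, by Lemma~\ref{lem:count} with $Y=\Rad\Delta_i$.

If (5) holds, then $\Ext^r_A(X,\Rad\Delta_i)=0$ for $X\in\FD$ and $r\geq1$ by (Q2). The long exact sequence of $0\to\Rad\Delta_i\to\Delta_i\to L_i\to0$ then gives (4) and (6). Clearly (6) implies (7).

It remains to deduce (5) from each of (7) and (4). The map $\Hom_A(\Delta_j,\pi_i)$ is always surjective, so
\[
\Ext^1_A(\Delta_j,\Rad\Delta_i)\cong\Ker\Ext^1_A(\Delta_j,\pi_i).
\]
By (Q3), it suffices to show that these kernels vanish. Under (7) they vanish for $j\lhd i$, and for all other $j$ they vanish by (Q1). Now assume (4), and let $0\to\Delta_i\xrightarrow{u}X\to\Delta_j\to0$ represent an element of the kernel. Then $\pi_i=fu$ for some $f\colon X\to L_i$. By (4), $f=\pi_ig$ for some $g\colon X\to\Delta_i$. From $\pi_igu=\pi_i$ and $\End_A(\Delta_i)=K$ we get $gu=\mathrm{id}$, so the sequence splits.
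\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
M.~Auslander and I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. \textbf{86} (1991), 111--152.

\bibitem{BPS}
R.~Bautista, E.~P\'erez and L.~Salmer\'on, \emph{Homological systems and bocses}, arXiv:2012.13781.

\bibitem{BKK}
T.~Brzezi\'nski, S.~Koenig and J.~K\"ulshammer, \emph{From quasi-hereditary algebras with exact Borel subalgebras to directed bocses}, Bull. Lond. Math. Soc. \textbf{52} (2020), 367--378.

\bibitem{Con2}
T.~Conde, \emph{All exact Borel subalgebras and all directed bocses are normal}, arXiv:2010.04128.

\bibitem{Con}
T.~Conde, \emph{All quasihereditary algebras with a regular exact Borel subalgebra}, arXiv:2010.04139.

\bibitem{DR}
V.~Dlab and C.~M. Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, Representations of algebras and related topics (Kyoto, 1990), London Math. Soc. Lecture Note Ser., vol.~168, Cambridge Univ. Press, 1992, pp.~200--224.

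\bibitem{Kaw}
Y.~Kawamata, \emph{On multi-pointed non-commutative deformations and Calabi--Yau threefolds}, arXiv:1512.06170.

\bibitem{Koe}
S.~Koenig, \emph{Exact Borel subalgebras of quasi-hereditary algebras. I}, with an appendix by L.~Scott, Math. Z. \textbf{220} (1995), 399--426.

\bibitem{KKO}
S.~Koenig, J.~K\"ulshammer and S.~Ovsienko, \emph{Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes}, Adv. Math. \textbf{262} (2014), 546--592.

\bibitem{Kul}
J.~K\"ulshammer, \emph{Towards bound quivers for exact categories}, arXiv:2312.13205.

\bibitem{KM}
J.~K\"ulshammer and V.~Miemietz, \emph{Uniqueness of exact Borel subalgebras and bocses}, Mem. Amer. Math. Soc. \textbf{314}; arXiv:2109.03586.

\bibitem{Rin}
C.~M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math., vol.~1099, Springer, 1984.

\bibitem{RR}
A.~Rodriguez Rasmussen, \emph{Uniqueness up to inner automorphism of regular exact Borel subalgebras}, arXiv:2403.15580.

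\bibitem{Wat}
C.~E. Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\end{thebibliography}

\end{document}
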